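# The race of components in the random graph process: Persistence of the leader and sharp tails of its fixation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the component of the first edge remains a largest component throughout the Erdős–Rényi process on $n$ vertices with probability
$$\exp\big(-\tfrac1{12}\log^2 n-(\kappa+o(1))\log^{4/3}n\big),$$
where $\kappa$ is an explicit multiple of the first Airy zero. This establishes the order predicted by Ben-Naim and Krapivsky (2004) and disproves their constant $1/3$. We also determine both tails of the time at which the largest component is overtaken for the last time.

## 1. Introduction

Erdős suggested viewing the evolution of a random graph as a race between its components, in which a largest component is called a *leader*. Łuczak [15] proved that the race is decided inside the critical window. If the phase transition takes place at time $1$ and the lead changes for the last time at $T_n$, then $n^{1/3}(T_n-1)$ is tight. This theorem is an input to the construction of the scaling limit of the minimum spanning tree [2].

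Erdős and Łuczak [9] found the order of the longest period without a change of leader. Addario-Berry, Bhamidi and Sen [1] extended the tightness result to the multiplicative coalescent, and showed that the number of changes tends to infinity in probability.

The physics literature makes quantitative predictions. Using rate equations, Ben-Naim and Krapivsky [5] (see also [6]) arrived at the following picture:

> *The number of lead changes is approximately Poisson with mean $\frac13\log^2 n$. In particular, the first leader is never overtaken with probability $\exp(-(\frac13+o(1))\log^2n)$.*

The bounds offered in [5] for this probability are $0.544^n$ from below and $\exp(-\log n\,\log\log n)$ from above. To our knowledge, neither its order nor either tail of $T_n$ has been determined rigorously. This paper contains the following results.

▷ **Persistence of the first leader.** The order $\log^2n$ is correct, but the constant is $1/12$. We also identify the second-order term (Theorem 2.1).

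▷ **Early fixation.** The same expansion gives the whole lower tail of $T_n$, from the critical window down to time $0$ (Theorem 2.2).

▷ **Late fixation.** The upper tail is cubic-exponential, with constant $4/27$ (Theorem 2.3).

### 1.1. Organization of the paper

Section 2 states the results and outlines the proofs, and Section 3 discusses them. Section 4 encodes the process by a single random walk, and Section 5 studies that walk near a moving boundary. Theorems 2.1 and 2.2 are proved in Section 6, and Theorem 2.3 in Section 7. Two computations are deferred to the appendices.

## 2. Fixation of the leader

### 2.1. Main results

Give each pair of vertices in $[n]$ an independent exponential clock with mean $n$. Let $\mathcal G_n(t)$ be the graph of pairs whose clocks have rung by time $t$, and let $L_1(t)\ge L_2(t)\ge\cdots$ be its component sizes. A *leader* is any component of size $L_1(t)$. As in [1], the *fixation time* is
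$$T_n=\min\{t\ge0:\ \text{some vertex lies in a leader at every time } s\ge t\}.$$
Thus $T_n=0$ exactly when the component of the first edge is never overtaken. This event does not depend on the parametrization of time.

Let $-\omega=-2.3381\ldots$ be the largest zero of the Airy function, and put $\kappa=2^{-7/3}\omega=0.4639\ldots$

**Theorem 2.1 (Persistence).** *As $n\to\infty$,*
$$\log\mathbb P(T_n=0)=-\tfrac1{12}(\log n)^2-(\kappa+o(1))(\log n)^{4/3}.$$

**Theorem 2.2 (Early fixation).** *Let $\varepsilon=\varepsilon_n\in(0,1]$, and suppose that $\ell:=\log(\varepsilon^3n)\to\infty$. Then*
$$\log\mathbb P(T_n\le1-\varepsilon)=-\tfrac1{12}\ell^2-(\kappa+o(1))\ell^{4/3}.$$

**Theorem 2.3 (Late fixation).** *Let $\varepsilon=\varepsilon_n\to0$ with $\varepsilon^3n\to\infty$. Then*
$$\log\mathbb P(T_n>1+\varepsilon)=-\big(\tfrac4{27}+o(1)\big)\varepsilon^3n.$$

**Remark 1.** Theorem 2.1 is the case $\varepsilon=1$ of Theorem 2.2. For $1\ll\lambda\ll n^{1/3}$, the two tails of $n^{1/3}(T_n-1)$ at distance $\lambda$ are
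$$e^{-(3/4+o(1))\log^2\lambda}\ \text{ on the left},\qquad e^{-(4/27+o(1))\lambda^3}\ \text{ on the right}.$$

### 2.2. Overview of the proof

*One walk for all times.* The components at all times are the excursions of one random walk with varying drift. A tagged component exceeds a prescribed size at every time exactly when this walk stays above a curve.

*The boundary.* Apart from an event of negligible probability, the subcritical leader is never much smaller than its typical size. A persistent leader therefore forces the walk to stay above a curve close to $\sqrt{2k\log(nk^{-3/2})}$. Following the curve costs $\ell^2/12$. Its curvature pushes the walk towards the curve, and this costs a further $\kappa\ell^{4/3}$.

*Controlling the competitors.* For the lower bound, we also need all other components to remain small under the conditioning. We condition the walk in short stages, so that its law on any short interval is comparable to a product measure. A union bound then applies.

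*Late changes.* Just before a change of leader, $L_1<L_2+L_3$. The cheapest way to achieve this at time $1+\varepsilon$ is to have two components of size about $2\varepsilon n/3$.

## 3. Discussion

**Why the constant is $1/12$.** The following explanation is heuristic and is not used in the proofs. At time $1-\varepsilon$, the leader has size $k\approx2\varepsilon^{-2}\log(\varepsilon^3n)$, and [5] estimates that it is overtaken at rate $k\varepsilon$. The Poisson picture charges this rate as the cost of survival. However, the leader can also survive by growing at twice its natural speed $k/\varepsilon$. That costs only $k\varepsilon/4$ per unit time.

**Relation to earlier methods.**

- The encoding in Section 4 is due to Armendáriz [4], Broutin and Marckert [8], Limic [14], and Martin and Ráth [17]. We include a short proof of the labelled version that we need.
- Comparing a persistent leader with the typical maximum was proposed, heuristically and for degrees in growing networks, by Godrèche, Grandclaude and Luck [12].
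- The passage from a concave barrier to a linear potential and the Airy operator is classical [13, 11]. See [16, 19] for random walks.
- Moderate deviations of component sizes at a fixed time were studied by Pittel [20] and Puhalskii [21].

**Open problems.**

1. Find the next term in Theorem 2.3.
2. Prove a large deviation principle for the number of lead changes at scale $\log^2n$. Theorem 2.1 treats only the extreme case of no change.
3. Extend the results to configuration models and bounded-size rules, where our exact encoding is not available.

## 4. The gap walk and exponential tilting

Throughout, $c$ and $C$ are positive constants that may change from line to line. All estimates are for large $n$.

### 4.1. Encoding the components

Let $(\xi_v)_{v\in[n]}$ be i.i.d. exponential variables with mean $n$, and let $\xi_{(1)}<\dots<\xi_{(n)}$ be their order statistics. The vertex of rank $i$ occupies *position* $i$. The *gaps* are
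$$G_j=\xi_{(j+1)}-\xi_{(j)}=E_j/r_j,\qquad r_j=1-j/n,$$
where the $E_j$ are i.i.d. standard exponential variables. For $0\le k<n$, put $S_k=G_1+\dots+G_k$ and $W_t(k)=tk-S_k$.

At time $t$, divide the positions into intervals called *clusters*. Position $e+1$ begins a cluster if $W_t(e)<W_t(e')$ for all $0\le e'<e$. The *location* of that cluster is $\xi_{(1)}-W_t(e)$. The size $X(t)$ of the first cluster satisfies
$$X(t)>k\iff S_j\le jt\ \text{ for all } j\le k. \tag{4.1}$$

**Lemma 4.1.** *(a) As a process of partitions of $[n]$, the clusters have the law of the components of $(\mathcal G_n(t))_{t\ge0}$.*

*(b) Given the partitions up to time $t$, the locations $\zeta_B$ of the clusters $B$ are independent exponential variables with rates $|B|/n$.*

*(c) The vertex in position $1$ is uniform and independent of the process of partitions.*

*Proof.* Between mergers, the location of a cluster decreases at a speed equal to the number of positions in front of it. Neighbouring clusters merge when their locations meet.

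We prove (b) by induction over mergers, together with the following statement: given the past partitions, the first vertices of the clusters are uniform in their clusters, independently of each other and of the locations. Both statements hold at time $0$. Suppose that they hold at a time $s$ which is $0$ or a merger time.

If there is no merger in $(s,s+u]$, the locations move by a translation that depends only on their order. This piecewise translation is a bijection onto the vectors with distinct positive coordinates. It multiplies the density $\prod_B(|B|/n)e^{-|B|\zeta_B/n}$ by
$$\exp\Big(-u\sum_{\{B,B'\}}|B||B'|/n\Big).$$
This factor is therefore the probability of no merger, and the conditional law is unchanged.

If $B$ is directly in front of $B'$, their locations approach at speed $|B|$. The probability flux through $\{\zeta_B=\zeta_{B'}=\zeta\}$ is the density of the other locations multiplied by
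$$\frac{|B||B'|}{n}\cdot\frac{|B|}{|B|+|B'|}\cdot\frac{|B|+|B'|}{n}e^{-(|B|+|B'|)\zeta/n}.$$
Hence $B$ and $B'$ merge at rate $|B||B'|/n$, and the new location has the required law. Independently, $B$ is in front with probability $|B|/(|B|+|B'|)$, so the new first vertex is uniform. This completes the induction and proves (a). Part (c) follows at the last merger. ∎

The *tail system after $K$* consists of the positions $K+1,\dots,n$, with clusters defined from the gaps $(G_j)_{j>K}$ alone. It encodes $\mathcal G_{n'}(tn'/n)$, where $n'=n-K$. By the definition of clusters:

- every tail cluster is contained in a cluster of the full system;
- every cluster of the full system that begins after position $K$ is a tail cluster.

### 4.2. Tilting the gaps

Let $a(t)=t-1-\log t$. The function $x\mapsto a(e^{-x})$ is convex, and
$$a(e^{-x})/x^2=\int_0^1(1-s)e^{-xs}\,ds$$
is decreasing. Hence, for $x,y\ge0$ and $\gamma\in[0,1]$,
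$$a(e^{-\gamma x})\ge\gamma^2a(e^{-x}),\qquad a(e^{-x-y})\ge a(e^{-x})+(1-e^{-x})y. \tag{4.2}$$
Also, $a(t)\ge(1-t)^2/2$ on $(0,1]$, and $a(t)\le(1-t)^2$ on $[1/2,1]$.

Suppose that $\mathbb Q$ changes the means of some of the gaps from $1/r_j$ to $m_j$. Then
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-\sum_ja(r_jm_j)-\sum_j\theta_j(m_j-G_j)\Big),\qquad\theta_j=\frac1{m_j}-r_j. \tag{4.3}$$
To bound from above the probability of an event that is decreasing in the gaps, we may replace $G_j$ by $E_j$, that is, take $r_j=1$.

We use two classical facts about the centred walk $U_k=\sum_{j\le k}(1-E_j)$. First,
$$\mathbb P(U_j\ge0\text{ for all }j\le k)\asymp k^{-1/2} \tag{4.4}$$
by [10, Chapter XII.7]. Second, conditionally on this event, $U_k/\sqrt k$ converges to the Rayleigh law [7].

Combining (4.1), (4.4), and (4.3) with $m_j=t$ and $r_j=1$ gives
$$\mathbb P(X(t)>k)\le Ck^{-1/2}e^{-ka(t)},\qquad 0<t<1. \tag{4.5}$$

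## 5. The walk near the leader's boundary

Let $\ell\to\infty$ be as in Theorem 2.2, and let $\sigma$ be either $\ell^{1/4}$ or $-\ell^{1/4}$. Define $\Lambda(u)$ and, where $\Lambda(u)>0$, define $\tau(u)\in(0,1)$ by
$$\Lambda(u)=\log(nu^{-3/2})+\sigma,\qquad u\,a(\tau(u))=\Lambda(u).$$
We write $\Lambda_j$ and $\tau_j$ for the values at integers. The function $\tau$ is increasing. Informally, $\tau_k$ is the time at which the leader reaches size $k$.

We work between integers $k_0<k_1$ satisfying
$$k_0\ge\ell^{10},\quad\Lambda(k_0)=\ell+O(\ell^{1/4}),\quad\Lambda(k_1)=(1+o(1))\ell^{1/4},\quad k_1=O(n^{2/3}). \tag{5.1}$$
For $j>k_0$, put
$$m_j=j\tau_j-(j-1)\tau_{j-1}\ge\tau_j,\qquad\theta_j=1/m_j-r_j,\qquad\beta_j=\theta_j-\theta_{j+1}.$$
Everything in this section holds both for $r_j=1-j/n$ and for $r_j=1$. The next lemma is proved in Appendix A.

**Lemma 5.1.** *Uniformly for $k_0<j\le2k_1$,*
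$$1-\tau_j\sim\sqrt{2\Lambda_j/j},\qquad1-m_j\sim\tfrac12(1-\tau_j),\qquad\beta_j\sim(\Lambda_j/8)^{1/2}j^{-3/2}.$$
*Moreover,*
$$\sum_{k_0<j\le k_1}a(r_jm_j)=\frac{\ell^2}{12}+O(\ell^{5/4}),\qquad\sum_{k_0<j\le k_1}\beta_j^{2/3}\sim\frac{\ell^{4/3}}4.$$

Fix a large constant $\rho$. Define *stages* $(j_i,j_{i+1}]$ by
$$j_0=k_0,\qquad w_i=\beta_{j_i+1}^{-1/3},\qquad j_{i+1}=j_i+\lceil\rho w_i^2\rceil.$$
By Lemma 5.1,
$$w_i^2\sim2j_i\Lambda_{j_i}^{-1/3}. \tag{5.2}$$
Thus $w_i\to\infty$ and $j_{i+1}/j_i\to1$, uniformly in $i$, and $\beta_j\sim w_i^{-3}$ throughout stage $i$. After multiplying $k_1$ by $1+o(1)$, we may assume that $k_1=j_N$ for some $N$. Then
$$N\sim\ell^{4/3}/(4\rho).$$

Let $\mathbb Q$ give $G_j$ mean $m_j$ for $k_0<j\le k_1$, and let $V$ be a walk with increments $V_j-V_{j-1}=m_j-G_j$. Summation by parts gives
$$\sum_{k_0<j\le k_1}\theta_j(m_j-G_j)=\sum_{k_0<j\le k_1}\beta_jV_j+\theta_{k_1+1}V_{k_1}-\theta_{k_0+1}V_{k_0}. \tag{5.3}$$
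Define the stage weights
$$\Phi_i=\prod_{j_i<j\le j_{i+1}}e^{-\beta_jV_j}\mathbf 1\{V_j\ge0\},\qquad\Phi_i'=\Phi_i\,\mathbf 1\{w_{i+1}\le V_{j_{i+1}}\le2w_{i+1}\}.$$
Put $\mu=2^{-1/3}\omega$, so that $\kappa=\mu/4$.

**Lemma 5.2.** *There are constants $c,C>0$ such that, for every sufficiently large fixed $\rho$, for large $n$, and for all $i<N$,*
$$\sup_{x\ge0}\mathbb E_{\mathbb Q}[\Phi_i\mid V_{j_i}=x]\le Ce^{-\mu\rho},\qquad\inf_{w_i\le x\le2w_i}\mathbb E_{\mathbb Q}[\Phi'_i\mid V_{j_i}=x]\ge ce^{-\mu\rho}.$$

*Proof.* For a Brownian motion $B$, let
$$P_sf(x)=\mathbb E_x\Big[e^{-\int_0^sB}f(B_s);\ B>0\text{ on }[0,s]\Big].$$
The generator is $\frac12\partial_x^2-x$ on $(0,\infty)$, with Dirichlet boundary condition. It has discrete spectrum. Its top eigenvalue $-\mu$ is simple, with positive eigenfunction $\psi(x)=\mathrm{Ai}(2^{1/3}x-\omega)$.

We have $P_11(x)\le Ce^{-x}$, so $P_11\in L^2$. Also, $P_1$ maps $L^2$ boundedly into $L^\infty$. It follows that $\sup_xP_\rho1(x)\le Ce^{-\mu\rho}$, and that $e^{\mu\rho}P_\rho\mathbf 1_{(1,2)}$ converges uniformly to a positive multiple of $\psi$ as $\rho\to\infty$.

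Now take any sequence of stages and starting points with $x/w_i\to x_\infty\in[0,\infty]$. The increments of $V$ are distributed as $m_j(1-E_j)$, with $m_j\to1$ uniformly. By Donsker's theorem, the increments over the stage, with time divided by $w_i^2$ and space by $w_i$, converge to Brownian motion on $[0,\rho]$.

The first expectation therefore converges to $P_\rho1(x_\infty)$, interpreted as $0$ when $x_\infty\in\{0,\infty\}$. For $x_\infty\in[1,2]$, the second converges to $P_\rho\mathbf 1_{(1,2)}(x_\infty)$. Passing to subsequences gives the uniform bounds. ∎

## 6. Early fixation: Proofs of Theorems 2.1 and 2.2

Write $\Psi(\ell)=\ell^2/12+\kappa\ell^{4/3}$.

**Proposition 6.1.** *If $\varepsilon\le\ell^{-5}$, then $\log\mathbb P(T_n\le1-\varepsilon)\le-\Psi(\ell)+o(\ell^{4/3})$.*

**Proposition 6.2.** *If $\varepsilon\le\ell^{-5}$ or $\varepsilon=1$, then $\log\mathbb P(T_n\le1-\varepsilon)\ge-\Psi(\ell)-o(\ell^{4/3})$.*

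*Proof of Theorems 2.1 and 2.2 from the propositions.* It remains to treat $\varepsilon>\ell^{-5}$. In this case $\log n=\ell+O(\log\ell)$, and
$$\mathbb P(T_n=0)\le\mathbb P(T_n\le1-\varepsilon)\le\mathbb P\big(T_n\le1-(\log n)^{-5}\big).$$
Apply Proposition 6.2 on the left and Proposition 6.1 on the right. Changing $\ell$ by $O(\log\ell)$ changes $\Psi(\ell)$ by $o(\ell^{4/3})$. ∎

### 6.1. The upper bound: Proof of Proposition 6.1

Take
$$\sigma=-\ell^{1/4},\qquad k_0=\lceil2\ell\varepsilon^{-2}\rceil,\qquad k_1\sim\big(ne^{-2\ell^{1/4}}\big)^{2/3}.$$
Then (5.1) holds. Moreover $\tau_{k_0}\ge1-\varepsilon$, because $\Lambda(k_0)/k_0\le\varepsilon^2/2\le a(1-\varepsilon)$.

**Lemma 6.3.** *With probability at least $1-e^{-\ell^3}$, we have $L_1(\tau_k)>k$ for all $k\in[k_0,k_1]$.*

*Proof.* Fix $k$, and put
$$d=\lceil k/\ell\rceil,\qquad h=k+2d,\qquad I=\lfloor n/\sqrt{k\ell}\rfloor,\qquad\tau'=\tau_k(1-I/n).$$
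Since $1-\tau_k=O(\sqrt{\ell/k})$, we have $h\,a(\tau')\le\Lambda_k+C$.

The sum of $h$ standard exponential variables is at most $h\tau'$ with probability $\mathbb P(\mathrm{Poi}(h\tau')\ge h)$. By Stirling's formula, each of the first $\sqrt{k/\ell}$ terms of this Poisson tail is at least $ch^{-1/2}e^{-ha(\tau')}$. The probability is thus at least $c\ell^{-1/2}e^{-\Lambda_k}$.

On this event, some cyclic shift of the $h$ numbers $\tau'-E_j$ has all partial sums nonnegative. By cyclic symmetry, such a shift starts at one of the first $d$ indices with conditional probability at least $d/h$. If all $h$ indices are at most $I$, we then obtain $k+d$ consecutive gaps along which all partial sums of $\tau_k-G_j$ are nonnegative. This forces $L_1(\tau_k)>k+d$.

The interval $[1,I]$ contains at least $cnk^{-3/2}\ell^{-1/2}$ disjoint intervals of length $h$. By independence,
$$\mathbb P(L_1(\tau_k)\le k+d)\le\exp\big(-c\ell^{-2}nk^{-3/2}e^{-\Lambda_k}\big)=\exp\big(-c\ell^{-2}e^{\ell^{1/4}}\big).$$
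Since $L_1$ and $\tau$ are increasing, it suffices to apply this for $O(\ell^2)$ values of $k$. ∎

Suppose that $T_n\le1-\varepsilon$ and that the conclusion of Lemma 6.3 holds. Then more than $k_0$ vertices lie in a component of size greater than $k$ at time $\tau_k$, for every $k\in[k_0,k_1]$. By Markov's inequality, Lemma 4.1(c) and (4.1),
$$\mathbb P(T_n\le1-\varepsilon)\le e^{-\ell^3}+\frac n{k_0}\,\mathbb P\big(S_j\le j\tau_{j\vee k_0}\text{ for all }j\le k_1\big). \tag{6.1}$$

Take $r_j=1$. Tilt the first $k_0$ gaps to mean $m_j=\tau_{k_0}$, and the gaps with $k_0<j\le k_1$ to mean $m_j$ as in Section 5. With $V_0=0$, the event in (6.1) becomes $\{V_j\ge0\text{ for all }j\le k_1\}$.

The sequence $\theta_j$ is positive and nonincreasing. Summing by parts over $[1,k_1]$, we see that on this event
$$\sum_{j\le k_1}\theta_j(m_j-G_j)\ge\sum_{k_0<j\le k_1}\beta_jV_j.$$
By (4.3), (4.4) and Lemmas 5.1 and 5.2, the probability on the right of (6.1) is at most
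$$Ck_0^{-1/2}\,e^{-\ell^2/12+O(\ell^{5/4})}\,(Ce^{-\mu\rho})^N.$$
Now use $nk_0^{-3/2}\le e^\ell$ and $N\sim\ell^{4/3}/(4\rho)$, and let $\rho\to\infty$. ∎

### 6.2. The lower bound: Proof of Proposition 6.2

We first show that a sufficiently large first cluster keeps the lead through the critical window and beyond.

**Lemma 6.4.** *There is a constant $M$ with the following property. If $K\sim Mn^{2/3}$, then there is an event $\mathcal R$, determined by $(G_j)_{j>K}$, with $\mathbb P(\mathcal R)\ge1/2$. On $\mathcal R$, if $X(t_1)>K$ for some $t_1\le1$, then the first cluster is a leader at all times $t\ge t_1$.*

*Proof.* Put $n'=n-K$ and $t_2=(n/n')(1+An'^{-1/3})$. We use two known results:

- $n^{1/3}(T_n-1)$ is tight ([15]; see [1, Theorem 2.1] for continuous time);
- at time $1+An^{-1/3}$, the component sizes divided by $n^{2/3}$ converge in law in $\ell^2$ to an almost surely nonzero limit [3].

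They provide constants $A,B>0$, independent of $M$, such that the following holds with probability at least $0.9$. The tail system after $K$ has fixed its leader by time $t_2$. At that time it has at most $B$ leaders, and their size lies in $[n^{2/3}/B,Bn^{2/3}]$.

If one of these leaders begins at position $e+1$, then $W_{t_2}(K)-W_{t_2}(e)$ is at most its location in the tail system. Also, $K(t_2-1)\ge M^2n^{1/3}/2$. By Lemma 4.1(b), except with probability $Be^{-M^2/(2B)}$, every such leader satisfies
$$W_{t_2}(K)-W_{t_2}(e)\le K(t_2-1).$$
Choose $M>2B$ large, and let $\mathcal R$ be the event that all these properties hold.

For $t\in[t_1,t_2]$, every cluster other than the first is a tail cluster of size at most $K<X(t)$. Moreover $W_{t_2}(K)\ge K(t_2-t_1)\ge K(t_2-1)$, so $W_{t_2}$ is nonnegative on $[0,e]$. The first cluster has therefore absorbed all the tail leaders by time $t_2$. From then on it contains a leader of the tail system, while every other cluster is a tail cluster. ∎

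For the rest of this section, take $\sigma=\ell^{1/4}$, $k_1=K\sim Mn^{2/3}$ and $r_j=1-j/n$. There are two cases.

- **Case I** ($\varepsilon\le\ell^{-5}$). Put $k_0=\lceil\varepsilon^{-2}\rceil$ and $k_*=k_0$. Then $\tau_{k_*}\le1-\varepsilon$, because $\Lambda(k_0)/k_0\ge\varepsilon^2\ge a(1-\varepsilon)$.
- **Case II** ($\varepsilon=1$). Put $k_0=\lceil\ell^{10}\rceil$, $k_*=0$ and $\tau_0=0$.

In both cases (5.1) holds. Let $\mathbb Q$ be the product measure under which $G_j$ is exponential with mean $\tau_j$ for $j\le k_0$, mean $m_j$ for $k_0<j\le K$, and mean $1/r_j$ for $j>K$. The next lemma, proved in Appendix B, handles the initial gaps.

**Lemma 6.5.** *There is a probability law $\nu$ for $(G_1,\dots,G_{k_0})$ under which*
$$S_j\le j\tau_{j\vee k_*}\quad(j\le k_0),\qquad S_{k_0}\le k_0\tau_{k_0}-\sqrt{k_0}. \tag{6.2}$$
*As measures on these coordinates, $\mathbb P\ge p_0\nu$, where $p_0=k_0^{-1/2}e^{-C\ell}$ in Case I and $p_0=e^{-C\ell\log\ell}$ in Case II. In Case II, also $\nu\le C\mathbb Q$.*

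**Step 1: The conditioned measure.** Define $\mathbb Q^*$ as follows.

1. Sample the first $k_0$ gaps from $\nu$, and start $V$ from $V_{k_0}=w_0$.
2. Sample the stages in turn. Stage $i$ has conditional density $\Phi_i'/\mathbb E_{\mathbb Q}[\Phi_i'\mid V_{j_i}]$ with respect to $\mathbb Q$.
3. Sample the gaps beyond $K$ from their original law.

Under $\mathbb Q^*$ we have $0\le\theta_{K+1}V_K\le C\ell$. By (4.3), (5.3) and Lemmas 5.1 and 5.2,
$$\mathbb P\ge p_0\,e^{-\ell^2/12-O(\ell^{5/4})}\,(ce^{-\mu\rho})^N\,\mathbb Q^*. \tag{6.3}$$
By (5.2), $w_0\le\sqrt{k_0}$. Together with (6.2), this gives $j\tau_j-S_j\ge V_j\ge0$ for $k_0<j\le K$. Hence, $\mathbb Q^*$-almost surely,
$$X(\tau_k)>k\qquad\text{for }k_*\le k\le K. \tag{6.4}$$

**Step 2: The competitors.** We claim that, with $\mathbb Q^*$-probability $1-o(1)$, the first cluster is a leader throughout $[\tau_{k_*},\tau_K)$.

Cover the integers in $(k_*,K]$ by consecutive groups $[g,k]$, where $k=g+d-1$. We take $d=1$ if $g\le k_0$, and $d=\lfloor g/\ell\rfloor$ otherwise. There are $O(\ell^{10})$ groups, and each satisfies
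$$k/d=O(\ell^{10}),\qquad\ell^{1/4}-C\le\Lambda_k\le2\ell.$$

Suppose that the first cluster is not a leader at a time $t\in[\tau_{h-1},\tau_h)$, where $h\le K$ and $h\in[g,k]$. By (6.4), a cluster with more than $h$ positions begins at some position $i>h$. Consequently, for some $b\in\{g,g+d,g+2d,\dots\}$ with $b+g<n$, the event
$$\mathcal B(g,b)=\Big\{\exists\,i\in(b,b+d]:\ \sum_{j=i}^{b+g}(\tau_k-G_j)\ge0\Big\}$$
occurs.

Call $[b+d,b+g]$ the *core*. It consists of $k-2(d-1)$ indices, all larger than $k$. Every gap with index in $(b,b+g]$ has $\mathbb Q$-mean at least $\tau_k$. This is immediate for $d=1$, and follows from Lemma 5.1 for $d>1$.

Let $y>0$ be such that the geometric mean of the $\mathbb Q$-means over the core is at least $e^y\tau_k$. Put
$$\vartheta=\frac{1-e^{-y}}{\tau_k},\qquad\varphi_j=\mathbb E_{\mathbb Q}\,e^{\vartheta(\tau_k-G_j)}=\frac{e^{\vartheta\tau_k}}{1+\vartheta\,\mathbb E_{\mathbb Q}G_j}.$$
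By Hölder's inequality, the geometric mean of $\varphi_j$ over the core is at most $e^{-a(e^{-y})}$. For the other $d-1$ indices, $\varphi_j\le e^{(\vartheta\tau_k)^2/2}\le e^{a(e^{-y})}$. Apply Doob's inequality to the martingale $\prod_{j=i}^{b+g}e^{\vartheta(\tau_k-G_j)}/\varphi_j$, with $i$ decreasing. This gives
$$\mathbb Q(\mathcal B(g,b))\le\exp\big(-k(1-3/\ell)\,a(e^{-y})\big). \tag{6.5}$$

To choose $y$, write $x_j=-\log\tau_j$. Then
$$jx_j^2=\Lambda_j\,\frac{x_j^2}{a(e^{-x_j})}\quad\text{is nonincreasing in }j\text{ and is at least }2\Lambda_j. \tag{6.6}$$
It follows that $-\log\mathbb E_{\mathbb Q}G_j\le x_k\sqrt{k/j}$ for every $j>k$. The average of $\sqrt{k/j}$ over the core is at most $0.9$, and it is at most $0.1$ if $b\ge100k$. If $b\ge K$, all the means exceed $e^{b/n}$.

In these three situations we may take $y=0.1x_k$, $y=0.9x_k$ and $y=x_k+b/n$, respectively. Since $\Lambda_k\ge1$, we also have $k(1-\tau_k)\ge\sqrt k/2$. Now (4.2) and (6.5) yield
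$$\mathbb Q(\mathcal B(g,b))\le\begin{cases}Ce^{-0.01\Lambda_k}&\text{for all }b,\\ Ce^{-0.81\Lambda_k}&\text{for }b\ge100k,\\ Ce^{-\Lambda_k-b\sqrt k/(4n)}&\text{for }b\ge K.\end{cases}$$

We next pass from $\mathbb Q$ to $\mathbb Q^*$. By Lemma 5.2, each stage density is at most $e^{\mu\rho}/c$. By (5.2), the interval $(b,b+g]$ meets $O(\Lambda_k^{1/3})$ stages. It meets the first $k_0$ gaps only in Case II, where $\nu\le C\mathbb Q$. Integrating out the other stages gives
$$\mathbb Q^*(\mathcal B(g,b))\le e^{O(\Lambda_k^{1/3})}\,\mathbb Q(\mathcal B(g,b)).$$
For $b\ge K$, the two probabilities are equal. Summing over $b$, we obtain
$$\sum_b\mathbb Q^*(\mathcal B(g,b))\le C\Big(\frac kd\,e^{-0.009\Lambda_k}+\frac Kd\,e^{-0.8\Lambda_k}+\Big(1+\frac n{d\sqrt k}\Big)e^{-\Lambda_k}\Big).$$
Here $K/k\le Ce^{2\Lambda_k/3}$ and $nk^{-3/2}e^{-\Lambda_k}=e^{-\ell^{1/4}}$. The right side is therefore at most $C\ell^{10}e^{-c\ell^{1/4}}$. Summing over the groups proves the claim.

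**Step 3: Completing the proof.** Let $\mathcal A$ be the event that the first cluster is a leader at all times $t\ge\tau_{k_*}$. Since $\mathbb Q^*(\mathcal R)=\mathbb P(\mathcal R)$, Step 2, (6.4) and Lemma 6.4 give $\mathbb Q^*(\mathcal A)\ge1/3$. Use (6.3), and let $\rho\to\infty$, to obtain
$$\mathbb P(\mathcal A)\ge p_0\,e^{-\Psi(\ell)-o(\ell^{4/3})}.$$
In Case II, this finishes the proof.

In Case I, put $R=k_0\lceil\ell^2\rceil$. By (4.5),
$$\mathbb P(X(\tau_{k_0})>R)\le k_0^{-1/2}e^{-\ell^3/2}=o(\mathbb P(\mathcal A)).$$
At most two components at a given time can both remain in the lead forever. Indeed, if there were three, the first merger involving any of them would leave one behind.

We now count the vertices that lie in a leader at all times $t\ge\tau_{k_0}$, and whose component at time $\tau_{k_0}$ has size at most $R$. There are at most $2R$ of them. By Lemma 4.1(c),
$$n\,\mathbb P\big(\mathcal A,\ X(\tau_{k_0})\le R\big)\le2R\,\mathbb P(T_n\le\tau_{k_0}).$$
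Finally, $n/(R\sqrt{k_0})\ge ce^\ell/\ell^2\to\infty$ and $\tau_{k_0}\le1-\varepsilon$. This proves Proposition 6.2. ∎

## 7. Late fixation: Proof of Theorem 2.3

Let $g_n(s)=W_{1+\varepsilon}(s\varepsilon n)/(\varepsilon^2n)$, interpolated linearly. At time $1+\lambda\varepsilon$, the rescaled walk is $g_n(s)+(\lambda-1)s$.

On each interval $[0,D']$, the process $g_n$ satisfies a large deviation principle in the uniform norm, with speed $\varepsilon^3n$ and good rate function
$$\mathcal I(g)=\frac12\int_0^{D'}\big(g'(s)-1+s\big)^2ds.$$
Here $\mathcal I(g)=\infty$ unless $g$ is absolutely continuous with $g(0)=0$. To see this, write
$$S_k=\sum_{j\le k}E_j+\sum_{j\le k}E_j\frac j{n-j}.$$
Mogulskii's moderate deviation theorem [18] applies to the first sum. By Bernstein's inequality, the rescaled second sum stays within any fixed distance of $s^2/2$, except with probability $e^{-c\varepsilon n}$. This error is negligible at speed $\varepsilon^3n$.

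**Lemma 7.1.** *For every $\eta>0$ there is $D\ge3$ such that the following holds with probability at least $1-e^{-\varepsilon^3n}$. Up to time $1+2\varepsilon$, every cluster beginning after position $D\varepsilon n$ has size at most $\eta\varepsilon n$.*

*Proof.* These clusters belong to the tail system after $\lfloor D\varepsilon n\rfloor$. At time $1+2\varepsilon$, that system encodes a random graph at a time at most $1-(D-3)\varepsilon$. By (4.5) and Lemma 4.1(c), it has a cluster larger than $k=\lfloor\eta\varepsilon n\rfloor$ with probability at most
$$Cnk^{-3/2}e^{-k(D-3)^2\varepsilon^2/2}.$$
Since $nk^{-3/2}\to0$, it suffices to take $D$ large. ∎

Given $D$, choose $D'$ so large that the following holds. Whenever $g_n$ is within distance $1$ of $\{\mathcal I\le1\}$, every cluster that begins before $D\varepsilon n$ ends before $D'\varepsilon n$, up to time $1+2\varepsilon$. This is possible because $\mathcal I(g)\le1$ implies $|g(s)-s+s^2/2|\le\sqrt{2s}$.

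### 7.1. The upper bound

A leader is overtaken only when two other components merge into a larger one. Hence $T_n>1+\varepsilon$ implies that
$$L_1(t)<L_2(t)+L_3(t) \tag{7.1}$$
for some $t\ge1+\varepsilon$.

**Times in $[1+\varepsilon,1+2\varepsilon]$.** Fix $\gamma<4/27$. The function $\lambda^3/6+(z-\lambda)_+^3/6-z^3/96$ of $z\ge0$ has minimum $4\lambda^3/27$, attained at $z=4\lambda/3$. We can therefore choose $\eta>0$ such that
$$\frac{\lambda^3}6+\frac{(z-\lambda)_+^3}6-\frac{z(z/2+\eta)^2}{24}>\gamma\qquad\text{for all }z\ge0,\ \lambda\in[1,2]. \tag{7.2}$$
We claim that, for small $\delta$ and large $n$, (7.1) fails throughout $[1+\varepsilon,1+2\varepsilon]$ whenever the event of Lemma 7.1 holds and $g_n$ is within $\delta$ of $\{\mathcal I\le\gamma\}$.

Suppose not. By compactness, there are realizations satisfying (7.1) at times $1+\lambda_n\varepsilon$, with $\lambda_n\to\lambda\in[1,2]$, $g_n\to g$ and $\mathcal I(g)\le\gamma$. Rank the clusters beginning before $D\varepsilon n$ by size. Along a subsequence, their rescaled intervals converge to intervals $J_1,J_2,\dots$ with disjoint interiors and lengths $z_1\ge z_2\ge\cdots$. Put $z=\sum_iz_i$.

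By (7.1), $z_1\le z_2+z_3+2\eta$. Thus $z_1\le z/2+\eta$, and so $\sum_iz_i^3\le z(z/2+\eta)^2$.

The function $h(s)=g(s)+(\lambda-1)s$ takes equal values at the two ends of each $J_i$. By Jensen's inequality,
$$\int_{J_i}(h'-\lambda+s)^2\,ds\ge\int_{J_i}(\lambda-s)^2\,ds-\frac{z_i^3}{12}.$$
On $[0,\lambda]\setminus\bigcup_iJ_i$, the function $h$ equals its running minimum, so $h'\le0$ almost everywhere on this set. Therefore
$$\mathcal I(g)\ge\frac12\int_{[0,\lambda]\cup\bigcup_iJ_i}(\lambda-s)^2\,ds-\sum_i\frac{z_i^3}{24}\ge\frac{\lambda^3}6+\frac{(z-\lambda)_+^3}6-\sum_i\frac{z_i^3}{24}.$$
This contradicts (7.2), and proves the claim.

It follows that (7.1) occurs in $[1+\varepsilon,1+2\varepsilon]$ with probability at most $e^{-(\gamma-o(1))\varepsilon^3n}$. This holds along every admissible sequence. Hence, for each $\gamma'<\gamma$, there is $\delta_0>0$ such that the bound $e^{-\gamma'\varepsilon^3n}$ holds whenever $\varepsilon\le\delta_0$ and $\varepsilon^3n\ge1/\delta_0$. Summing over the dyadic multiples of $\varepsilon$ covers $[1+\varepsilon,1+\delta_0]$, at a total cost of at most $2e^{-\gamma'\varepsilon^3n}$.

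**Later times.** Fix a small $\eta>0$. By Chernoff's bound, except with probability $e^{-cn}$, the function $W_t(sn)/n$ is within any prescribed distance of
$$f_t(s)=ts+\log(1-s),$$
uniformly for $s\le1-\eta$ and $t\le2$. For $t\in[1+\delta_0,2]$, the function $f_t$ is strictly concave and has a positive zero $s_t$ bounded away from $0$ and $1$.

Thus one cluster has size at least $(s_t-2\eta)n$, and every other cluster has size at most $3\eta n$. For small $\eta$, this excludes (7.1) on $[1+\delta_0,2]$. Since $s_2>1/2$, it also excludes (7.1) after time $2$. Finally, $e^{-cn}$ is negligible because $\varepsilon\to0$. This proves the upper bound.

### 7.2. The lower bound

Fix a small $\eta>0$. Construct a continuous path $g$ from the following consecutive pieces:

1. a parabolic arch with $g''=-1$, of length $2/3+\eta$, starting and ending at $0$;
2. a descent with slope $-1$, of length $\eta$;
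3. a parabolic arch with $g''=-1$, of length $2/3$, ending at the height where it starts;
4. a descent with slope $-1$, of length $\eta^2$, followed by a flat piece of length $4\eta$;
5. slope $1-s$ from then on.

The first arch costs $\frac12\cdot\frac23\cdot(\frac23)^2+O(\eta)$, and all the other pieces together cost $O(\eta)$. Thus $\mathcal I(g)=4/27+O(\eta)$.

Suppose that $g_n$ is sufficiently close to $g$ and that the event of Lemma 7.1 holds. We measure cluster sizes in units of $\varepsilon n$.

At time $1+\varepsilon$, the first arch gives the unique leader, of size close to $2/3+\eta$. At time $1+(1+3\eta^2)\varepsilon$, this cluster has size at most $2/3+\eta+O(\eta^2)$. By then the added drift has lifted the flat piece strictly above the start of the second arch. The second arch therefore gives a different cluster, of size at least $2/3+3\eta$. Hence $T_n>1+\varepsilon$.

The large deviation lower bound now gives
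$$\mathbb P(T_n>1+\varepsilon)\ge e^{-(4/27+O(\eta)+o(1))\varepsilon^3n}-e^{-\varepsilon^3n}.$$
Letting $\eta\to0$ completes the proof of Theorem 2.3. ∎

## Appendix A. Asymptotics of the boundary: Proof of Lemma 5.1

On $[k_0,2k_1+1]$, put $z(u)=\sqrt{2\Lambda(u)/u}=O(\ell^{-4})$ and $\delta(u)=z(u)+1/\Lambda(u)=o(1)$. Inverting $z=\sqrt{2a(\tau)}$ gives $1-\tau=\phi(z)$, where $\phi$ is analytic near $0$ and $\phi(z)=z+O(z^2)$. Since $\Lambda'=-3/(2u)$,
$$z'=-\frac z{2u}(1+O(\delta)),\qquad z''=\frac{3z}{4u^2}(1+O(\delta)).$$
For $f(u)=u\,\phi(z(u))$, it follows that
$$f'=\frac z2(1+O(\delta)),\qquad f''=-\frac z{4u}(1+O(\delta)).$$

We have $1-m_j=f(j)-f(j-1)$. This gives the asymptotics of $1-m_j$, and also
$$1/m_j-1/m_{j+1}\sim z(j)/(4j)=(\Lambda_j/8)^{1/2}j^{-3/2}.$$
If $r_j=1-j/n$, then $\beta_j$ contains the additional term $-1/n$. This is negligible, since $j^{3/2}/n=O(1)$ and $\Lambda_j\to\infty$.

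Next, $a(m_j)=(\Lambda_j/(4j))(1+O(\delta(j)))$, and the error terms sum to $O(\ell)$. Replacing $m_j$ by $r_jm_j$ changes the sum by
$$O\Big(\sum_{j\le k_1}\big(\sqrt{\ell j}/n+j^2/n^2\big)\Big)=O(\sqrt\ell).$$
Finally, using $du/u=-\frac23\,d\Lambda$,
$$\int_{k_0}^{k_1}\frac{\Lambda}{4u}\,du=\frac{\Lambda(k_0)^2-\Lambda(k_1)^2}{12},\qquad\int_{k_0}^{k_1}\frac{\Lambda^{1/3}}{2u}\,du=\frac{\Lambda(k_0)^{4/3}-\Lambda(k_1)^{4/3}}4.$$
The lemma follows from (5.1). ∎

## Appendix B. The initial gaps: Proof of Lemma 6.5

**Case I.** Let $\nu$ be $\mathbb P$ conditioned on (6.2). We must bound the probability of (6.2) from below.

Tilt the first $k_0$ gaps to mean $\tau=\tau_{k_0}$, and put $Y_j=j\tau-S_j$. Since $k_0/n\le k_0^{-1/2}$, we have
$$\sum_{j\le k_0}a(r_j\tau)=O(\ell),\qquad\theta_{k_0}=O\big(\sqrt{\ell/k_0}\big).$$
Here $\theta_j=1/\tau-r_j$ is increasing. On the event that $Y$ stays nonnegative, summation by parts gives
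$$\sum_{j\le k_0}\theta_j(Y_j-Y_{j-1})\le\theta_{k_0}Y_{k_0}.$$
By (4.4) and the Rayleigh limit, under the tilted law $Y$ stays nonnegative and ends in $[\sqrt{k_0},2\sqrt{k_0}]$ with probability at least $ck_0^{-1/2}$. Now (4.3) gives the bound $k_0^{-1/2}e^{-C\ell}$.

**Case II.** For $j\le k_0$, we have $\Lambda_j\sim\ell$. By (6.6), $\tau_j\le\tau_ke^{-0.4x_k}$ whenever $j\le k/2$. Hence, for $2\le k\le k_0$,
$$\mathbb E_{\mathbb Q}S_k\le k\tau_k(1-\eta_k),\qquad\eta_k=\tfrac13(1-e^{-0.4x_k}).$$
Again by (6.6), $k\eta_k^2\ge c\min(k,\ell)$. Bernstein's inequality gives
$$\mathbb Q\big(S_k>k\tau_k(1-\eta_k/2)\big)\le e^{-c\min(k,\ell)},$$
and $\mathbb Q(S_1>\tau_1)=e^{-1}$.

The complementary events are all decreasing in the gaps. By Harris's inequality, they hold simultaneously with probability bounded away from $0$. Together they imply (6.2), since $k_0\tau_{k_0}\eta_{k_0}/2\ge c\sqrt{k_0\ell}$.

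By (4.3), the log-likelihood ratio $\log(d\mathbb Q/d\mathbb P)$ of the first $k_0$ gaps has $\mathbb Q$-mean
$$\sum_{j\le k_0}a(r_j\tau_j)=\sum_{j\le k_0}\frac{\Lambda_j}j+o(1)=O(\ell\log\ell).$$
Its variance $\sum_{j\le k_0}(1-r_j\tau_j)^2$ is at most twice its mean. By Chebyshev's inequality, it is at most $C\ell\log\ell$ with $\mathbb Q$-probability $1-o(1)$. Let $\nu$ be $\mathbb Q$ conditioned on this bound and on (6.2). This law has all the required properties. ∎
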